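\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof for the kinetic singular Kuramoto model]{A short proof of well-posedness and of the mean-field limit in the kinetic singular Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poyato developed a theory of measure-valued solutions for the kinetic Kuramoto model with the singular coupling $\sin\theta/|\theta|_o^{2\alpha}$. Its core, for $\alpha\le\frac12$, consists of existence along the Filippov flow, uniqueness, Wasserstein stability and the mean-field limit.

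We give a short and elementary proof that treats the subcritical and critical regimes together. Existence comes from the Ascoli--Arzel\`a theorem applied to the regularized flow maps. Uniqueness, stability and the mean-field limit come from one Gr\"onwall inequality for real-valued phases. The constants improve and no moment assumption is needed. For $\alpha=\frac12$ we show that the Filippov flow condition alone does not give uniqueness, so that the original statement needs a correction. We prove it under the law of action and reaction, which all limits of the particle system obey. We also recover finite-time synchronization, with the optimal time, and the vanishing inertia limit of the supercritical regime.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Kuramoto model \cite{Ku} is the standard description of synchronization in a large population of oscillators. Starting from a Hebbian learning rule, Park, Poyato and Soler \cite{PPS} derived a variant whose coupling weights blow up when two phases meet:
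\begin{equation}\label{E-particles}
\dot\theta_i=\Omega_i-\frac KN\sum_{j=1}^Nh(\theta_i-\theta_j),\qquad h(\theta)=\frac{\sin\theta}{|\theta|_o^{2\alpha}}.
\end{equation}
Here $K>0$, $\alpha\in(0,1)$, $|\theta|_o$ is the distance from $\theta$ to $2\pi\mathbb Z$, and $h=0$ on $2\pi\mathbb Z$. The kernel is H\"older continuous for $\alpha<\frac12$ (\textit{subcritical} regime), has a jump for $\alpha=\frac12$ (\textit{critical} regime), and is unbounded for $\alpha>\frac12$ (\textit{supercritical} regime). Oscillators may collide and stick in finite time. The associated kinetic equation on $\T\times\R$,
\begin{equation}\label{E-kinetic}
\partial_tf+\partial_\theta\big(v[f]\,f\big)=0,\qquad v[f_t](\theta,\Omega):=\Omega-K(h*\rho_t)(\theta),
\end{equation}
where $\rho_t$ is the phase marginal of $f_t$, must therefore be solved among measures with atoms.

This was done by Poyato \cite{Po}. His main result is the well-posedness of \eqref{E-kinetic} for $\alpha\le\frac12$, with Dobrushin-type estimates in two Wasserstein distances and the mean-field limit of \eqref{E-particles}; see \cite[Theorems 3.10, 4.4, 4.7, 6.27, 6.31, 6.33]{Po} and their corollaries. The proof builds on \cite{CJLV,PR}. It uses the well-posedness of \eqref{E-particles}, compactness of empirical measures, the superposition principle and Dini derivatives of the Riemannian distance. The critical regime then needs a second argument, based on Filippov fields on manifolds and the stability of their flows.

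Related equations have been approached through general theories of evolution. Peszek and Poyato \cite{PP} construct gradient flows in a fibered Wasserstein space and apply them to a Euclidean analogue of the subcritical equation. Bonaschi, Carrillo, Di Francesco and Peletier \cite{BCDP} use gradient flows in $L^2$ for one-dimensional interaction equations. Cavagnari, Savar\'e and Sodini \cite{CSS} use maximal dissipative operators on spaces of random variables. Closer to the method below, Chen, Ha, Wang and Zhidkova \cite{CHWZ} study the graph limit of the subcritical model with a regularized kernel and a uniform one-sided Lipschitz bound.

The purpose of this paper is to prove the result directly, with none of these theories and with no lemma from \cite{Po,PPS}. It is stated as Theorem \ref{T-main}. Three choices make the proof short.
\begin{enumerate}
\item We take limits of \textit{flow maps} instead of measures or fields. The regularized flows are equi-Lipschitz, and any locally uniform limit is at once the solution and its Filippov flow.
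\item We keep track of the \textit{force between each pair} of oscillators, and require it to be antisymmetric also at a collision. One estimate, Lemma \ref{L-key}, then compares any two solutions, discrete or continuous, subcritical or critical.
\item We lift a coupling of the initial data to the real line \textit{once}, at time zero. The distance of the circle is never differentiated.
\end{enumerate}
The tools are Banach's fixed point theorem, the lemmas of Gr\"onwall and Fatou, the Ascoli--Arzel\`a theorem and weak compactness in $L^2$. The fibered distance also needs the measurable choice of optimal couplings.

The second choice cannot be avoided by working with Filippov flows alone. For $\alpha=\frac12$, uniqueness among all solutions in the sense of the Filippov flow, as stated in \cite[Corollary 6.32]{Po}, is false (Remark \ref{R-counter}). We prove uniqueness and stability in a class that contains every solution constructed in \cite{Po}. For $\alpha<\frac12$ this class consists of all weak solutions, and no correction is needed.

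Several ingredients are known. Comparing solutions along a coupling goes back to Dobrushin \cite{Do}, and the symmetrized monotonicity inequality underlies \cite{CJLV,CSS,Po}. Antisymmetric selections at a discontinuity appear for particle systems in \cite{Ha,PPS}, for the nonlocal total variation flow in \cite{AMRT}, and for interaction energies in \cite{CLM}. The duality argument of Subsection \ref{SS-weak} is classical, cf.\ \cite{BJ}. The counterexample adapts one of James and Vauchelet \cite{JV}. Our contribution is the self-contained route, together with the corrected critical statement.

Section \ref{S-setting} introduces the notions of solution and states the main theorem. Section \ref{S-existence} deals with existence, and Section \ref{S-uniqueness} with uniqueness, stability and the mean-field limit. The last two sections cover the remaining results of \cite{Po}: synchronization in Section \ref{S-synchro} and the supercritical regime in Section \ref{S-super}. We assume $\alpha\in(0,\frac12]$ except in that last section.

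We use the following notation.
\begin{enumerate}
\item $\T=\R/2\pi\mathbb Z$, and $[\theta]\in\T$ is the class of $\theta\in\R$. Functions on $\T$ are identified with periodic functions. The distance on $\T\times\R$ is $(|\theta-\theta'|_o^2+|\Omega-\Omega'|^2)^{1/2}$.
\item $\mathcal P(\cdot)$ is the set of Borel probability measures. $W_p$ is the Wasserstein distance, which may equal $+\infty$.
\item If $\mu^1,\mu^2\in\mathcal P(\T\times\R)$ have the same frequency marginal $g$ and conditional laws $\mu^j(\cdot|\Omega)$, their fibered distance is given by
\[
W_{2,g}(\mu^1,\mu^2)^2:=\int_\R W_2\big(\mu^1(\cdot|\Omega),\mu^2(\cdot|\Omega)\big)^2\,dg(\Omega).
\]
\item For $\eps>0$ we set $h_\eps(\theta):=\sin\theta/(\eps^2+|\theta|_o^2)^\alpha$, as in \cite{PPS}. This function is odd, periodic and $C^1$, and $|h_\eps|\le|h|$.
\end{enumerate}

\section{The transport field and the notions of solution}\label{S-setting}

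\subsection{Properties of the kernel}
Write $k^-$ and $k^+$ for the left and right limits of a function $k$, and put $H(\theta):=[h^-(\theta),h^+(\theta)]$. Thus $H(\theta)=\{h(\theta)\}$, except that $H(\theta)=[-1,1]$ when $\alpha=\frac12$ and $\theta\in2\pi\mathbb Z$. Note that $|h(\theta)|\le\min\{1,|\theta|_o^{1-2\alpha}\}$.

\begin{lem}\label{L-kernel}
The constant $L:=\sup_{(0,\pi)}(-h')$ is positive and finite, and the following hold.
\begin{enumerate}
\item For $k=h$ and for $k=h_\eps$, the function $k(\theta)+L\theta$ is non-decreasing on $\R$. In particular,
\begin{equation}\label{E-monotone}
k^-(a)-k^+(b)\ge-L(a-b)\quad\text{whenever }a>b.
\end{equation}
\item If $\eps_n\to0$ and $a_n\to a$, then all limit points of $h_{\eps_n}(a_n)$ lie in $H(a)$. If $\alpha<\frac12$, then $h_\eps\to h$ uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
For $\theta\in(0,\pi)$ and $\eps\ge0$, with $h_0=h$, we have
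\[
-h_\eps'(\theta)=\frac1{(\eps^2+\theta^2)^\alpha}\left(\frac{2\alpha\,\theta\sin\theta}{\eps^2+\theta^2}-\cos\theta\right).
\]
Hence $-h'(\theta)\le\theta^{-2\alpha}(1-\cos\theta)$ is bounded above, and $-h'$ is positive near $\pi$. Both factors grow when $\eps$ is replaced by $0$, and the first is positive, so $-h_\eps'\le\max\{-h',0\}\le L$ on $(0,\pi)$. For $\eps>0$ the function $h_\eps'$ is even, periodic and continuous, so this bound holds on $\R$. This gives (1) for $h_\eps$, and for $h$ by pointwise convergence. For (2), use that $h_\eps\to h$ locally uniformly outside $2\pi\mathbb Z$ and that $|h_\eps(\theta)|\le|\theta|_o^{1-2\alpha}$.
\end{proof}

The constant $L$ is the least one-sided Lipschitz constant of $-h$, so $L\le L_0$ in the notation of \cite{Po}.

\subsection{Characteristics and measure-valued solutions}
Recall that the Filippov set of a locally bounded field $R$ at $x$ is $\bigcap_{\delta>0}\bigcap_{|\mathcal N|=0}\overline{\mathrm{co}}\,R(B_\delta(x)\setminus\mathcal N)$. A Filippov solution is a locally absolutely continuous curve whose velocity lies in this set for a.e.\ time \cite{Fi}. By dominated convergence, the one-sided limits of $h*\rho_t$ are $h^\pm*\rho_t$. The Filippov solutions for the field $(v[f_t],0)$ therefore have constant $\Omega$, and their phase satisfies, with $k=h$,
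\begin{equation}\label{E-char}
\dot Y_t\in\Omega-K\big[(k^-*\rho_t)(Y_t),\,(k^+*\rho_t)(Y_t)\big]\quad\text{for a.e. }t.
\end{equation}
We call them the \textit{characteristics} of $f$. For $\alpha<\frac12$, the inclusion reduces to $\dot Y_t=v[f_t](Y_t,\Omega)$.

\begin{lem}\label{L-char}
Let $k=h$ or $k=h_\eps$, and let $Y^1,Y^2$ solve \eqref{E-char} with the same probability measures $\rho_t$ and with frequencies $\Omega^1,\Omega^2$. Then
\[
|Y^1_t-Y^2_t|\le e^{KLt}\big(|Y^1_0-Y^2_0|+t|\Omega^1-\Omega^2|\big),\qquad t\ge0.
\]
In particular, characteristics are unique forward in time.
\end{lem}

\begin{proof}
By \eqref{E-monotone}, $\frac d{dt}|Y^1-Y^2|\le|\Omega^1-\Omega^2|+KL|Y^1-Y^2|$ a.e.\ on $\{Y^1\ne Y^2\}$. The derivative vanishes a.e.\ on $\{Y^1=Y^2\}$. Apply Gr\"onwall's lemma.
\end{proof}

The next two notions are those of \cite{Po}. We work on $[0,\infty)$, and the same proofs apply on $[0,T]$.

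\begin{defi}
Let $t\mapsto f_t\in\mathcal P(\T\times\R)$ be narrowly continuous.
\begin{enumerate}
\item $f$ is a solution in the sense of the Filippov flow if a characteristic $t\mapsto\Theta_t(\theta,\Omega)$ starts from each $(\theta,\Omega)$, and $f_t=(X_t)_\#f_0$ for $X_t(\theta,\Omega):=([\Theta_t(\theta,\Omega)],\Omega)$.
\item For $\alpha<\frac12$, $f$ is a weak solution if, for all $t>0$ and $\psi\in C^1_c([0,t]\times\T\times\R)$,
\begin{equation}\label{E-weak}
\int\psi_t\,df_t-\int\psi_0\,df_0=\int_0^t\!\!\int\big(\partial_s\psi+v[f_s]\,\partial_\theta\psi\big)\,df_s\,ds.
\end{equation}
\end{enumerate}
\end{defi}

By a cut-off in time, \eqref{E-weak} is equivalent to the distributional formulation of \cite[Definition 2.6]{Po}.

\begin{rem}[Failure of uniqueness]\label{R-counter}
Let $\alpha=\frac12$, $|c|\le K$ and $f_t=\delta_{([ct],0)}$. At the point $(ct,0)$, the right-hand side of \eqref{E-char} is $[-K,K]$. Hence $Y_t=ct$ is the characteristic from the origin, and $f$ is a solution in the sense of the Filippov flow for every such $c$. All these solutions have the same initial datum. This contradicts \cite[Corollary 6.32 and Theorem 6.33]{Po} as they are stated. The argument given there takes for granted that the regularized solutions converge to the given solution, which fails here when $c\ne0$.
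\end{rem}

In this example the atom pushes itself. The following definition forbids that, and asks nothing else of the force at a collision.

\begin{defi}\label{D-balanced}
Let $(E,\PP)$ be a probability space and let $\theta_0,\Omega:E\to\R$ be measurable. A measurable map $\vartheta:[0,\infty)\times E\to\R$ is a Lagrangian solution with data $(\theta_0,\Omega)$ if there is a bounded measurable $F$ such that, for a.e.\ $x$,
\begin{equation}\label{E-lagr}
\vartheta_t(x)=\theta_0(x)+t\,\Omega(x)-K\int_0^tF_s(x)\,ds\quad\text{for all }t\ge0,
\end{equation}
and if for a.e.\ $t$ there is a measurable $\sigma_t:E\times E\to\R$ satisfying, almost everywhere,
\begin{equation}\label{E-sigma}
F_t(x)=\int_E\sigma_t(x,y)\,d\PP(y),\qquad\sigma_t(x,y)\in H\big(\vartheta_t(x)-\vartheta_t(y)\big),\qquad\sigma_t(x,y)=-\sigma_t(y,x).
\end{equation}
The curve $f_t$ formed by the laws of $([\vartheta_t],\Omega)$ is then called a balanced solution of \eqref{E-kinetic}.
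\end{defi}

One cannot simply set $\sigma_t=0$ at collisions. For $\alpha=\frac12$, two oscillators with frequencies $\pm a$, $0<a\le K/2$, that start at the same phase stay at rest, and the force between them is $\sigma_t=\pm2a/K$.

\subsection{The main result}

\begin{theo}\label{T-main}
Let $\alpha\in(0,\frac12]$ and $K>0$.
\begin{enumerate}
\item Each $f_0\in\mathcal P(\T\times\R)$ is the initial datum of exactly one balanced solution $f$. It is a solution in the sense of the Filippov flow. Its frequency marginal $g$ is constant in time, and
\[
W_1(f_t,f_s)\le\Big(K+\int|\Omega|\,dg\Big)|t-s|.
\]
\item Any two balanced solutions satisfy, for $t\ge0$ and $1\le p<\infty$,
\begin{align}
W_{2,g}(f^1_t,f^2_t)&\le e^{KLt}\,W_{2,g}(f^1_0,f^2_0)\quad\text{if both have frequency marginal }g,\label{E-W2g}\\
W_2(f^1_t,f^2_t)&\le e^{(\frac12+KL)t}\,W_2(f^1_0,f^2_0),\label{E-W2}\\
W_p(f^1_t,f^2_t)&\le(2+t)\,e^{2KLt}\,W_p(f^1_0,f^2_0).\label{E-Wp}
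\end{align}
\item The empirical measure $\mu^N_t=\frac1N\sum_i\delta_{([\theta_i(t)],\Omega_i)}$ of any Filippov solution of \eqref{E-particles} is a balanced solution. Hence, if $W_p(\mu^N_0,f_0)\to0$, then $\sup_{t\le T}W_p(\mu^N_t,f_t)\to0$ for every $T$, at the rate given in (2).
\item For $\alpha<\frac12$, the balanced solutions, the solutions in the sense of the Filippov flow and the weak solutions are the same.
\end{enumerate}
\end{theo}

In \cite{Po}, existence is obtained for data with a finite first moment, and the estimates \eqref{E-W2g}--\eqref{E-W2} have $2KL_0$ in place of $KL$. The solutions built there are $W_1$-limits of empirical measures, so by (3) they are the balanced solutions. The tightness and moment bounds listed there hold because $g$ is constant, and the time regularity follows from the bound $|\dot\Theta_t-\Omega|\le K$ on characteristics.

\section{Existence of solutions and of their flow}\label{S-existence}

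\begin{pro}\label{P-existence}
For each $f_0\in\mathcal P(\T\times\R)$ there is a continuous map $\Theta:[0,\infty)\times\R^2\to\R$, with $\Theta_t(\theta,\Omega)-\theta$ periodic in $\theta$, that has the following properties. Set $X_t=([\Theta_t],\Omega)$ and $f_t=(X_t)_\#f_0$.
\begin{enumerate}
\item For every $z=(\theta,\Omega)$, the curve $t\mapsto\Theta_t(z)$ is the characteristic of $f$ starting from $z$.
\item If $\theta_0,\Omega$ are random variables on any $(E,\PP)$ and $([\theta_0],\Omega)$ has law $f_0$, then $\Theta_t(\theta_0,\Omega)$ is a Lagrangian solution with data $(\theta_0,\Omega)$.
\end{enumerate}
\end{pro}

\begin{proof}
$\bullet$ \textit{Step 1: Regularized flows.} Consider the continuous functions $u$ on $[0,\infty)\times\T\times\R$ with finite norm $\sup e^{-\lambda t}|u_t(z)|$, where $\lambda=4K\|h_\eps'\|_\infty$. On this Banach space the map
\[
u\longmapsto-K\int_0^t\!\!\int h_\eps\big(\theta+s\Omega+u_s(z)-\theta'-s\Omega'-u_s(z')\big)\,df_0(z')\,ds
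\]
is a contraction with ratio $\frac12$. Let $u$ be its fixed point and put $\Theta^\eps_t(z):=\theta+t\Omega+u_t(z)$. Then
\begin{equation}\label{E-reg}
\dot\Theta^\eps_t(z)=\Omega-K\int h_\eps\big(\Theta^\eps_t(z)-\Theta^\eps_t(z')\big)\,df_0(z'),\qquad\Theta^\eps_0(z)=\theta.
\end{equation}

$\bullet$ \textit{Step 2: Compactness.} Equation \eqref{E-reg} is \eqref{E-char} with $k=h_\eps$ and with the measures $[\Theta^\eps_t]_\#f_0$. By Lemma \ref{L-char} and the bound $|\dot\Theta^\eps_t-\Omega|\le K$, the maps $\Theta^\eps$ are locally bounded and locally Lipschitz in $(t,z)$, uniformly in $\eps$. By Ascoli--Arzel\`a, $\Theta^{\eps_n}\to\Theta$ locally uniformly for some sequence $\eps_n\to0$. Define
\[
S_n(t,z,z'):=h_{\eps_n}\big(\Theta^{\eps_n}_t(z)-\Theta^{\eps_n}_t(z')\big).
\]
Then $|S_n|\le1$, and Lemma \ref{L-kernel} gives, at every point $(t,z,z')$,
\begin{equation}\label{E-sandwich}
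h^-\big(\Theta_t(z)-\Theta_t(z')\big)\le\liminf_nS_n\le\limsup_nS_n\le h^+\big(\Theta_t(z)-\Theta_t(z')\big).
\end{equation}

$\bullet$ \textit{Step 3: Proof of (1).} Integrate \eqref{E-reg} over $[s,t]$ and use \eqref{E-sandwich} with Fatou's lemma:
\[
\int_s^t(h^-*\rho_r)(\Theta_r(z))\,dr\le\frac{(t-s)\Omega-\Theta_t(z)+\Theta_s(z)}K\le\int_s^t(h^+*\rho_r)(\Theta_r(z))\,dr.
\]
Lebesgue's differentiation theorem yields \eqref{E-char}.

$\bullet$ \textit{Step 4: Proof of (2).} Put $z(x)=(\theta_0(x),\Omega(x))$. Along a subsequence, the functions $S_n(t,z(x),z(y))$ converge weakly in $L^2(e^{-t}dt\otimes\PP\otimes\PP)$ to some $\sigma_t(x,y)$ with $|\sigma|\le1$. Antisymmetry passes to the limit. So does the inclusion in \eqref{E-sigma}, by \eqref{E-sandwich} and Fatou's lemma on an arbitrary measurable subset of $[0,\infty)\times E\times E$. By \eqref{E-reg},
\[
\Theta^{\eps_n}_t(z(x))-\theta_0(x)-t\,\Omega(x)=-K\int_0^t\!\!\int_ES_n(s,z(x),z(y))\,d\PP(y)\,ds.
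\]
For fixed $t$, the left side converges boundedly and the right side converges weakly in $L^2(\PP)$. This gives \eqref{E-lagr}, with $F_s(x)=\int\sigma_s(x,y)\,d\PP(y)$, for each $t$ and a.e.\ $x$. By continuity in $t$, one null set serves for all $t$.
\end{proof}

\begin{rem}\label{R-frozen}
Let $f$ be any narrowly continuous curve in $\mathcal P(\T\times\R)$. Steps 2 and 3 also apply to the flows of the fields $\Omega-Kh_\eps*\rho_t$, with $S_n=h_{\eps_n}(\Theta^{\eps_n}_t(z)-\theta')$ integrated against $d\rho_t(\theta')$. Along a sequence $\eps_n\to0$, these flows therefore converge locally uniformly to the Filippov flow of $f$. In particular, that flow always exists.
\end{rem}

\section{Uniqueness, stability and the mean-field limit}\label{S-uniqueness}

\subsection{The basic estimate}

\begin{lem}\label{L-key}
Let $\vartheta^1,\vartheta^2$ be Lagrangian solutions on the same space $(E,\PP)$, with frequencies $\Omega^1,\Omega^2$. Put $D_t=\vartheta^1_t-\vartheta^2_t$ and $B=\Omega^1-\Omega^2$. Then, for $1\le p<\infty$, the norms in $L^p(\PP)$ satisfy
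\[
\|D_t\|_p\le e^{c_pKLt}\big(\|D_0\|_p+t\|B\|_p\big),\qquad t\ge0,
\]
where $c_2=1$ and $c_p=2$ for $p\ne2$.
\end{lem}

\begin{proof}
We may assume $D_0,B\in L^p$. Since $|\dot D_t|\le|B|+2K$, the function $m(t)=\|D_t\|_p$ is Lipschitz. Let $J(r)=|r|^{p-1}\sgn r$, with $J(0)=0$. For a.e.\ $x$ we have $\frac d{dt}|D_t|^p=pJ(D_t)\dot D_t$ a.e.\ in time. This includes $p=1$, because $\dot D_t=0$ a.e.\ on $\{t:D_t=0\}$. Write $D=D_t(x)$ and $D'=D_t(y)$. By Fubini's theorem and the antisymmetry of $\sigma^1_t$ and $\sigma^2_t$, for a.e.\ $t$,
\[
\frac1p\frac d{dt}m^p=\int J(D)B\,d\PP-\frac K2\iint\big(J(D)-J(D')\big)\big(\sigma^1_t-\sigma^2_t\big)\,d\PP\,d\PP.
\]
The arguments of $H$ in \eqref{E-sigma} for the two solutions differ by $D-D'$. So \eqref{E-monotone} gives $\sigma^1_t-\sigma^2_t\ge-L(D-D')$ where $D>D'$, and the opposite inequality where $D<D'$. Where $D=D'$, the integrand vanishes. As $J$ is non-decreasing, the last term, including its sign, is at most
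\[
\frac{KL}2\iint\big(J(D)-J(D')\big)(D-D')\,d\PP\,d\PP=KL\Big(m^p-\int J(D)\,d\PP\int D\,d\PP\Big)\le c_pKL\,m^p.
\]
Here the product of integrals is a square if $p=2$, and has modulus at most $m^p$ for every $p$ by H\"older's inequality. Likewise $\int J(D)B\,d\PP\le m^{p-1}\|B\|_p$. Thus $m'\le\|B\|_p+c_pKL\,m$ a.e.\ on $\{m>0\}$, while $m'=0$ a.e.\ on $\{m=0\}$. Gr\"onwall's lemma concludes the proof.
\end{proof}

\subsection{Uniqueness and stability}

\begin{proof}[Proof of Theorem \ref{T-main}(1)]
By Proposition \ref{P-existence}, the curve $f_t=(X_t)_\#f_0$ is a balanced solution and a solution in the sense of the Filippov flow. The claims on $g$ and $W_1$ hold because $X_t$ preserves $\Omega$ and $|\dot\Theta_t|\le|\Omega|+K$. Now let $\vartheta$ be any Lagrangian solution whose data satisfy $([\theta_0],\Omega)\sim f_0$. Then $\Theta_t(\theta_0,\Omega)$ is a Lagrangian solution on the same space with the same data. By Lemma \ref{L-key} the two agree a.e., so $([\vartheta_t],\Omega)$ has law $f_t$.
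\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}(2)]
Let $\PP$ be any coupling of $f^1_0$ and $f^2_0$ on $E=(\T\times\R)^2$. Choose the real representatives $\theta^1_0\in[0,2\pi)$ and $\theta^2_0\in\theta^1_0+(-\pi,\pi]$ of the two phases, so that $|\theta^1_0-\theta^2_0|=|\theta^1_0-\theta^2_0|_o$. Let $\Theta^j$ be the flow of $f^j$. By Proposition \ref{P-existence}, $\vartheta^j_t=\Theta^j_t(\theta^j_0,\Omega^j)$ is a Lagrangian solution on $E$. The pairs $([\vartheta^j_t],\Omega^j)$, $j=1,2$, couple $f^1_t$ and $f^2_t$, and their distance is at most $(D_t^2+B^2)^{1/2}$, with equality at $t=0$.

With $a=\|D_0\|_2$ and $b=\|B\|_2$, Lemma \ref{L-key} gives
\[
W_2(f^1_t,f^2_t)^2\le e^{2KLt}\big((a+tb)^2+b^2\big)\le e^{(1+2KL)t}(a^2+b^2),
\]
because the derivative $2b(a+tb)$ of $(a+tb)^2+b^2$ does not exceed that quantity. Similarly,
\[
W_p(f^1_t,f^2_t)\le\|D_t\|_p+\|B\|_p\le e^{2KLt}\big(\|D_0\|_p+(1+t)\|B\|_p\big).
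\]
Taking the infimum over $\PP$ proves \eqref{E-W2} and \eqref{E-Wp}.

For \eqref{E-W2g}, recall that a measurable family of pairs of probability measures on $\T$ admits a measurable family of $W_2$-optimal couplings \cite[Corollary 5.22]{Vi}. Define $\PP$ by drawing $\Omega^1=\Omega^2=\Omega$ from $g$, and then drawing the phases from an optimal coupling of $f^1_0(\cdot|\Omega)$ and $f^2_0(\cdot|\Omega)$. Then $B=0$ and $\|D_0\|_2=W_{2,g}(f^1_0,f^2_0)$. Conditionally on $\Omega$, the phases $[\vartheta^1_t]$ and $[\vartheta^2_t]$ couple $f^1_t(\cdot|\Omega)$ and $f^2_t(\cdot|\Omega)$. Hence $W_{2,g}(f^1_t,f^2_t)\le\|D_t\|_2\le e^{KLt}\|D_0\|_2$.
\end{proof}

\subsection{The mean-field limit}

\begin{proof}[Proof of Theorem \ref{T-main}(3)]
For $\theta\in\R^N$, let $G(\theta)$ be the set of vectors $(\Omega_i-\frac KN\sum_j\sigma_{ij})_i$ with $\sigma_{ij}=-\sigma_{ji}\in H(\theta_i-\theta_j)$. This set is compact and convex, and it contains the right-hand side of \eqref{E-particles}. The map $H$ is bounded and has closed graph. So, for every $\eta>0$, the closed convex set $G(\theta)+\overline B_\eta$ contains $G(\theta')$ for all $\theta'$ near $\theta$. It follows that the Filippov set of \eqref{E-particles} at $\theta$ lies in $G(\theta)$. A Filippov solution is therefore a Lagrangian solution on $E=\{1,\dots,N\}$ with the uniform measure, where $F_t(i)=(\Omega_i-\dot\theta_i(t))/K$. Its law is $\mu^N_t$, and (2) applies.
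\end{proof}

\subsection{Weak solutions in the subcritical regime}\label{SS-weak}

\begin{proof}[Proof of Theorem \ref{T-main}(4)]
A balanced solution is a flow solution by (1). Conversely, a flow solution is balanced: take $E=[0,2\pi)\times\R$, $\PP=f_0$ and $\sigma_t(z,z')=h(\Theta_t(z)-\Theta_t(z'))$. Since $h$ is continuous, the characteristics are $C^1$, and the chain rule shows that a flow solution satisfies \eqref{E-weak}.

It remains to show that a weak solution $f$ is a flow solution. Let $Y^\eps_{s,t}(\theta,\Omega)$ be the flow from time $s$ to time $t$ of $v_\eps=\Omega-Kh_\eps*\rho$. This field is continuous, and so are its derivatives in $(\theta,\Omega)$. Fix $t>0$ and $\varphi\in C^1_c(\T\times\R)$, and set
\[
\psi_s(\theta,\Omega):=\varphi\big(Y^\eps_{s,t}(\theta,\Omega),\Omega\big),\qquad0\le s\le t.
\]
Then $\psi\in C^1_c([0,t]\times\T\times\R)$ and $\partial_s\psi+v_\eps\partial_\theta\psi=0$. By Lemma \ref{L-char}, $|\partial_\theta\psi|\le e^{KLt}\|\partial_\theta\varphi\|_\infty$. Thus \eqref{E-weak} gives
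\[
\Big|\int\varphi\,df_t-\int\varphi(Y^\eps_{0,t},\Omega)\,df_0\Big|\le Kt\,e^{KLt}\,\|\partial_\theta\varphi\|_\infty\,\|h-h_\eps\|_\infty.
\]
The right side tends to $0$ with $\eps$. By Remark \ref{R-frozen}, $Y^\eps_{0,t}$ converges along a sequence to the characteristic flow of $f$. Hence $f_t=(X_t)_\#f_0$.
\end{proof}

\section{Finite-time synchronization of identical oscillators}\label{S-synchro}

\begin{theo}\label{T-synchro}
Let $f_0=\rho_0\otimes\delta_0$, where $\rho_0$ is supported in an arc $[a,b]$ of length $\ell\in(0,\pi)$. Let $\bar\theta=\int_{[a,b]}\theta\,d\rho_0$. Then the balanced solution satisfies $f_t=\delta_{([\bar\theta],0)}$ for all $t\ge T_*$, where
\[
T_*:=\frac1K\int_0^\ell\frac{dr}{h(r)}\le\frac\ell{2\alpha Kh(\ell)}.
\]
The time $T_*$ is attained when $\rho_0=\frac12(\delta_a+\delta_b)$.
\end{theo}

\begin{proof}
The ratio $h_\eps(r)/r$ decreases on $(0,\pi)$. Hence $h_\eps(r)+h_\eps(s)\ge h_\eps(r+s)$ whenever $r,s\ge0$ and $r+s<\pi$. The maps $\Theta^\eps_t(\cdot,0)$ are strictly increasing, as they form the flow of a Lipschitz scalar equation. Let $\ell^\eps_t=\Theta^\eps_t(b,0)-\Theta^\eps_t(a,0)>0$. As long as $\ell^\eps_t<\pi$, equation \eqref{E-reg} gives
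\[
\dot\ell^\eps_t=-K\int_{[a,b]}\Big[h_\eps\big(\Theta^\eps_t(b,0)-\Theta^\eps_t(\theta,0)\big)+h_\eps\big(\Theta^\eps_t(\theta,0)-\Theta^\eps_t(a,0)\big)\Big]d\rho_0(\theta)\le-Kh_\eps(\ell^\eps_t).
\]
So $\ell^\eps_t$ decreases for all times, and $Kt\le\int_{\ell^\eps_t}^\ell dr/h_\eps(r)$. If $\ell_t=\lim_n\ell^{\eps_n}_t$ is positive, then $Kt\le\int_{\ell_t}^\ell dr/h(r)<KT_*$. Hence $\Theta_t(\cdot,0)$ is constant on $[a,b]$ for $t\ge T_*$. The constant is $\bar\theta$, because the oddness of $h_\eps$ makes $\int_{[a,b]}\Theta^\eps_t(\theta,0)\,d\rho_0$ independent of $t$.

The bound on $T_*$ follows from $h(r)\ge r^{1-2\alpha}\sin\ell/\ell$ on $(0,\ell]$. For two equal atoms, the gap solves $\dot\ell_t=-Kh(\ell_t)$ until it closes, which happens at time $T_*$.
\end{proof}

\begin{rem}
For $\alpha=\frac12$ this contains \cite[Theorem 6.36]{Po}. For $\alpha<\frac12$, the time printed in \cite[Theorem 5.6]{Po} has $\ell^{1-2\alpha}$ in the numerator in place of $\ell$. Since $T_*$ is optimal, that statement follows from ours for all $\ell$ and $\alpha$ for which it is true, and in particular for $\ell\le1$. It fails for $\ell=\frac\pi2$ and $\alpha$ close to $\frac12$, because $\int_0^{\pi/2}(r/\sin r)\,dr>\frac\pi2$.
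\end{rem}

\section{Vanishing inertia in the supercritical regime}\label{S-super}

For completeness we include the existence result of \cite[Theorem 7.12]{Po}, where $\alpha\in(\frac12,1)$. We keep the energy estimate and the symmetrization of that paper, and replace its hierarchy of moments by one corrected test function.

Let $P^\eps_t(\theta,\omega,\Omega)$, $0<\eps\le1$, be probability solutions of
\[
\partial_tP^\eps+\omega\,\partial_\theta P^\eps=\frac1\eps\,\partial_\omega\Big(\big(\omega-\Omega+Kh_\eps*\rho^\eps\big)P^\eps+\partial_\omega P^\eps\Big).
\]
Denote by $f^\eps$, $\rho^\eps$ and $g^\eps$ their marginals in $(\theta,\Omega)$, $\theta$ and $\Omega$, and write $\langle\psi\rangle=\int\psi\,dP^\eps_t$. Solutions are understood to have second moments that are locally bounded in time, and to satisfy
\begin{equation}\label{E-FP}
\frac d{dt}\langle\psi\rangle=\langle\omega\,\partial_\theta\psi\rangle+\frac1\eps\big\langle(\Omega-\omega-Kh_\eps*\rho^\eps)\,\partial_\omega\psi+\partial_\omega^2\psi\big\rangle
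\end{equation}
for $\psi=\varphi$, $\psi=\omega\varphi$ and $\psi=\omega^2$, where $\varphi\in C^1_b(\T\times\R)$. This is the case for the strong solutions considered in \cite{Po}. In particular, $g^\eps$ does not depend on time.

\begin{theo}\label{T-super}
Let $\alpha\in(\frac12,1)$. Assume that $\int(\omega^2+\Omega^2)\,dP^\eps_0\le C_0$ and that $f^\eps_0\to\rho_0\otimes\delta_0$ narrowly. Then, along a sequence $\eps\to0$, we have $f^\eps_t\to\rho_t\otimes\delta_0$ in $W_1$, locally uniformly in $t$. For every $\phi\in C^2(\T)$ the limit satisfies
\begin{equation}\label{E-sym}
\int\phi\,d\rho_t-\int\phi\,d\rho_0=-\frac K2\int_0^t\!\!\iint h(\theta-\theta')\big(\phi'(\theta)-\phi'(\theta')\big)\,d\rho_s(\theta)\,d\rho_s(\theta')\,ds.
\end{equation}
\end{theo}

\begin{proof}
$\bullet$ \textit{Step 1: Energy.} The function $U_\eps(\theta)=\int_0^\theta h_\eps$ is even and periodic, and $0\le U_\eps\le\int_0^\pi h<\infty$. By \eqref{E-FP}, the derivative of $\int U_\eps*\rho^\eps\,d\rho^\eps$ is $2\langle\omega\,h_\eps*\rho^\eps\rangle$. Taking $\psi=\omega^2$, we get
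\[
\frac d{dt}\Big(\eps\langle\omega^2\rangle+K\int U_\eps*\rho^\eps\,d\rho^\eps\Big)=2\langle\omega\Omega\rangle-2\langle\omega^2\rangle+2\le C_0+2-\langle\omega^2\rangle.
\]
Hence $\sup_{t\le T}\eps\langle\omega^2\rangle+\int_0^T\langle\omega^2\rangle\,dt\le C_T$, with $C_T$ independent of $\eps$.

$\bullet$ \textit{Step 2: Compactness.} Taking $\psi=\phi(\theta)$ gives $W_1(\rho^\eps_t,\rho^\eps_s)\le(C_T|t-s|)^{1/2}$ for $s,t\le T$. As $\mathcal P(\T)$ is compact, a sequence of the $\rho^\eps$ converges locally uniformly in time to some $\rho$. Moreover, $W_1(f^\eps_t,\rho^\eps_t\otimes\delta_0)\le\int|\Omega|\,dg^\eps\to0$, since $g^\eps\to\delta_0$ with bounded second moments.

$\bullet$ \textit{Step 3: The limit equation.} Take $\psi=\phi(\theta)+\eps\omega\phi'(\theta)$. The terms $\pm\langle\omega\phi'\rangle$ cancel, and the oddness of $h_\eps$ gives
\[
\frac d{dt}\langle\phi+\eps\omega\phi'\rangle=\eps\langle\omega^2\phi''\rangle+\langle\Omega\phi'\rangle-\frac K2\iint h_\eps(\theta-\theta')\big(\phi'(\theta)-\phi'(\theta')\big)\,d\rho^\eps_t\,d\rho^\eps_t.
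\]
Integrate in time. By Steps 1 and 2, the contributions of $\eps\langle\omega\phi'\rangle$, $\eps\langle\omega^2\phi''\rangle$ and $\langle\Omega\phi'\rangle$ tend to zero. The last integrand converges locally uniformly off the diagonal and is bounded by $\|\phi''\|_\infty|\theta-\theta'|_o^{2-2\alpha}$. It therefore converges uniformly on $\T^2$ to the continuous integrand of \eqref{E-sym}, and \eqref{E-sym} follows.
\end{proof}

\begin{rem}
The test functions in \cite[Theorem 7.12]{Po} are written as $C^1$. We take them $C^2$, so that the symmetrized integrand is bounded. The additional $L^p$ clause of that theorem is void, since it would put $g=\delta_0$ in $L^p(\R)$. As in \cite{Po}, no uniqueness is claimed for $\alpha>\frac12$.
\end{rem}

\end{document}
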